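# A short proof of the φ₁,₃-filtration formula for the unitary Virasoro modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Feigin, Jimbo, Miwa and Takeyama computed the graded character of the filtration of a unitary Virasoro minimal module by the $(1,3)$ primary field. We give a short elementary proof. In the coset construction, we project the level one currents onto the space of highest weight vectors. The projection is triangular, so the relation $e(z)^2=0$ gives a spanning set of monomials, and a count shows that they are a basis. This also proves the monomial basis conjecture of the same authors for the unitary series.

## 1. The theorem and previous work

Let $p\ge3$ and $p'=p+1$. For $1\le r<p$ and $1\le s<p'$, let $M_{r,s}$ be the irreducible Virasoro module of central charge $1-6/(pp')$ with highest weight vector $|r,s\rangle$ of weight $\Delta_{r,s}$, where
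$$\Delta_{r,y}=\frac{(p'r-py)^2-(p'-p)^2}{4pp'}\qquad(y\in\mathbb Z).$$

Fix $r$, and call the second index the *height*. A step $c\to d$ with $d-c\in\{0,\pm2\}$ is *allowed* if $1\le c,d\le p'-1$ and $(c,d)\ne(1,1),(p'-1,p'-1)$. Otherwise it is *forbidden*.

For each allowed step there is a nonzero $(1,3)$ primary field, unique up to a scalar. Its modes $\phi^{dc}_\nu:M_{r,c}\to M_{r,d}$, with $\nu\in\mathbb Z+\Delta_{r,c}-\Delta_{r,d}$, are characterized by
$$[L_j,\phi^{dc}_\nu]=-(2j/p'+\nu)\,\phi^{dc}_{\nu+j},\tag{1}$$
since $\Delta_{1,3}=1-2/p'$.

Let $b\in\{r,r+1\}$ have the parity of $s$. Let $E_m\subset M_{r,s}$ be spanned by the products of at most $m$ modes, applied to $|r,b\rangle$, that end at height $s$. Put $E_{-1}=0$, $(q)_m=\prod_{i=1}^m(1-q^i)$, and
$$S_{m,l}=\sum_{\nu=0}^m q^{(\nu+l-m)(\nu+l)+\nu(\nu-m)}\begin{bmatrix}m\\ \nu\end{bmatrix}_q\begin{bmatrix}\nu\\ m-l-\nu\end{bmatrix}_q .$$

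**Theorem 1** ([F, Theorem 5.15]). *For all $m\ge0$, the character of $E_m/E_{m-1}$ is*
$$\chi_m:=\frac{q^{\Delta_{r,s}+m^2}}{(q)_m}\sum_{\lambda\in\mathbb Z}\Big(q^{\lambda^2pp'+\lambda(p'r-ps)-l_-^2}S_{m,l_-}-q^{\lambda^2pp'+\lambda(p'r+ps)+rs-l_+^2}S_{m,l_+}\Big),$$
*where $l_\pm=(s\pm b)/2\pm p'\lambda$.*

**Previous work.** The only proof I know is in Sections 3–5 of [F]. It has four parts:

- An operator identity of Lashkevich identifies $E_\bullet$ with a fusion filtration.
- A tensor product of integrable modules is realized as an integrable induced module.
- A dual functional model filters the PBW quotients of the basic module by finite-dimensional fusion products.
- Multiplicities are computed from the BGG resolution and a homology vanishing theorem for fusion products.

E. Feigin [Fe] later gave simpler derivations of one ingredient, the PBW character of the basic module. A fermionic formula for the character of the whole affine fusion product is in [FF]. The authors of [F] also conjectured a monomial basis compatible with $E_\bullet$ (their Conjecture 2.1), but could not show that it spans.

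**What is new.** We prove that conjecture for the unitary series (Theorem 2) and read off Theorem 1. One triangularity statement (Lemma 4), combined with the relation $e(z)^2=0$, replaces the fusion products, induced modules, functional model and homology. What we need of Lashkevich's identity is proved directly (Lemma 6), and the nonvanishing of its constants is a consequence of the basis theorem.

No result of [F] is used. Besides basic facts on integrable modules and two classical $q$-identities, the inputs are the coset decomposition (4), the level one relation $e(z)^2=0$, and the Rocha-Caridi formula (7). All three are also inputs in [F].

The ordering of monomials in Lemma 3 is that of Meurman and Primc [MP]. Projecting onto highest weight vectors is the idea behind Mickelsson's step algebras [M] and the $Z$-algebras of Lepowsky and Wilson [LW]. Counting by a recurrence with cancellation at the walls follows [ABF] and [F].

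An appendix, not needed for Theorem 1, extends the count to the character identity of [F] for all $1<p'/p<2$. We do not prove the basis conjecture for $p'>p+1$.

## 2. The basis

Put $\eta=(p'-p)/(4p')$. For $y=c+2l$,
$$\Delta_{r,y}-\Delta_{r,c}=l^2+(c-r)l-\eta(y^2-c^2).\tag{2}$$

A *letter* is one of the symbols $e(n),h(n),f(n)$ with $n\in\mathbb Z$. We also write it as $(\sigma,n)$, with $\sigma=1,0,-1$ respectively. Words $w=X_m\cdots X_1$ are read from the right, so $X_1$ is the first letter.

At height $c$, the letter $(\sigma,n)$ makes the step $c\to d=c+2\sigma$, with *energy* $n-\eta(d^2-c^2)$. The energy of a word, started at a given height, is the sum of the energies of its steps.

The *range* $(\alpha,\beta,\gamma)$ is the set of letters $e(n)$ with $n>\alpha$, $h(n)$ with $n>\beta$, and $f(n)$ with $n>\gamma$. To *shift* a range is to add an integer multiple of $(1,1,1)$. Define
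$$\rho(e(0))=(1,0,-1),\qquad \rho(h(0))=(1,0,0),\qquad \rho(f(0))=(1,1,1),$$
and $\rho(a(n))=\rho(a(0))+(n,n,n)$ for $a=e,h,f$. A pair $XY$ is *spaced* if $X\in\rho(Y)$. For $X=(\sigma,n)$ and $Y=(\sigma',n')$ this means
$$n-n'>\max(\sigma,-\sigma').\tag{3}$$

A word started at height $b$ is *admissible* if:

- its first letter, if it has one, lies in the range $(b-r,0,r-b)$;
- all adjacent pairs are spaced;
- all its steps are allowed.

If its heights are $b=c_0,c_1,\dots,c_m$ and its steps have energies $\nu_1,\dots,\nu_m$, put
$$\Phi_w=\phi^{c_mc_{m-1}}_{-\nu_m}\cdots\phi^{c_1c_0}_{-\nu_1}|r,b\rangle .$$
This vector has $L_0$-weight $\Delta_{r,b}+\sum\nu_i$.

**Theorem 2.** *The vectors $\Phi_w$, for admissible words $w$ ending at height $s$, form a basis of $M_{r,s}$. Those of length at most $m$ form a basis of $E_m$.*

These are the monomials of [F, Conjecture 2.1]. Indeed, by (2) the condition on the first letter reads $\nu_1\ge\Delta_{r,c_1}-\Delta_{r,b}+\delta_{c_1,b}$. Condition (3) gives the following lower bounds for $\nu_{i+1}-\nu_i$, where $x=(c+1)/p'$. They are the weights of [F, §2.3] for $p'=p+1$.

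| Three successive heights, in either direction | Lower bound |
|---|---|
| $c-2,\ c,\ c+2$ | $2-2/p'$ |
| $c,\ c,\ c$ | $1$ |
| $c,\ c+2,\ c+2$ | $1+x$ |
| $c,\ c,\ c+2$ | $2-x$ |
| $c,\ c+2,\ c$ | $2x$ |
| $c+2,\ c,\ c+2$ | $2-2x$ |

The isomorphisms $M_{r,c}\cong M_{p-r,p'-c}$ preserve the fields up to scalars and exchange the cases $b=r$ and $b=r+1$. On letters they act by $(\sigma,n)\mapsto(-\sigma,n-\sigma)$, which preserves energies and admissibility. So it suffices to prove Theorem 2 for $b=r$. We assume $b=r$ in Sections 3 and 4.

## 3. Spanning

Let $\mathfrak g=\mathfrak{sl}_2[t,t^{-1}]\oplus\mathbb CK$, and identify the letter $a(n)$ with $a\otimes t^{-n}$. Giving $e(n),h(n),f(n)$ the grades $3n-1,3n,3n+1$, and $K$ the grade $0$, makes $\mathfrak g$ a graded Lie algebra. Order the letters by grade:
$$\cdots<e(n)<h(n)<f(n)<e(n+1)<\cdots .$$
The letters below $h(0)$ span the subalgebra $\mathfrak n_+$ that kills highest weight vectors. Those above $h(0)$ span $\mathfrak n_-$.

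Let $V(l,k)$ be the irreducible integrable $\mathfrak g$-module of level $k$ and highest weight $l$. The coset theorem [GKO] states that
$$W:=V(0,1)\otimes V(r-1,p-2)=\bigoplus_{\substack{1\le c<p'\\ c\equiv r\ (2)}}M_{r,c}\otimes V(c-1,p-1).\tag{4}$$
Here $\mathfrak g$ acts diagonally on $W$. The Virasoro algebra commutes with $\mathfrak g$ and acts by $L_j=L_j^{\rm tot}-L_j^{\rm diag}$. In this formula $L_j^{\rm tot}$ is the sum of the Sugawara operators of the two factors, and $L_j^{\rm diag}$ is the Sugawara operator of the diagonal action.

Identify $M=\bigoplus_cM_{r,c}$ with the subspace of $W$ killed by $\mathfrak n_+$. The tensor product $u_0$ of the two highest weight vectors is $|r,r\rangle$. Let $P:W\to M$ be the projection along $\mathfrak n_-W$.

Every $\mathfrak g$-submodule $N\subset W$ has the form $\bigoplus_c N_c\otimes V(c-1,p-1)$ with $N_c\subset M_{r,c}$. Hence
$$N=U(\mathfrak n_-)PN,\qquad\text{and}\qquad \mathfrak n_+\xi\subset N\ \Longrightarrow\ \xi-P\xi\in N.\tag{5}$$

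For $X\in\mathfrak g$, let $\dot X=X\otimes1$ be its action on the level one factor. Thus $\dot K=1$, and the commutator of the diagonal $X$ with $\dot Y$ is $[X,Y]\otimes1$. Define
$$Z_X=P\dot X|_M,\qquad Z_w=Z_{X_m}\cdots Z_{X_1}u_0 .$$
For a letter $X=(\sigma,n)$, the operator $Z_X$ maps $M_{r,c}$ to $M_{r,c+2\sigma}$. The target is understood to be zero if $c+2\sigma\notin[1,p'-1]$.

**Lemma 3.** *If $XY$ is not spaced and $\xi\in W$, then $\dot X\dot Y\xi$ is a linear combination of $\xi$, vectors $\dot X_1\xi$, and vectors $\dot X_1\dot Y_1\xi$, where $X_1,Y_1$ are letters and $Y_1<Y$.*

*Proof.* If $X<Y$, commute the two factors.

Otherwise use the relation $e(z)^2=0$ on $V(0,1)$ (see [MP]), that is, $\sum_{i+j=N}e(i)e(j)=0$ for every $N$. Write each term with the smaller index on the right, so that only finitely many terms act nontrivially on a given vector. Applying $\operatorname{ad}f(0)$ repeatedly gives the five relations below, up to nonzero scalars and the order of the factors in each term.

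Now put the smaller letter of each product on the right, at the cost of finitely many commutators. The table shows the unique product whose right-hand letter is then largest.

| Relation, summed over $i+j=N$ | $N=2n$ | $N=2n+1$ |
|---|---|---|
| $e(i)e(j)$ | $e(n)e(n)$ | $e(n+1)e(n)$ |
| $e(i)h(j)$ | $h(n)e(n)$ | $e(n+1)h(n)$ |
| $2e(i)f(j)-h(i)h(j)$ | $h(n)h(n)$ | $e(n+1)f(n)$ |
| $h(i)f(j)$ | $f(n)h(n)$ | $h(n+1)f(n)$ |
| $f(i)f(j)$ | $f(n)f(n)$ | $f(n+1)f(n)$ |

By (3), these are exactly the pairs $XY$ with $X\ge Y$ that are not spaced. ∎

**Lemma 4** (triangularity). *For $u\in M_{r,c}$ and a letter $Y$,*
$$\dot Yu-Z_Yu\in U(\mathfrak n_-)\operatorname{span}\{u,\ Z_{Y_1}u: Y_1<Y\}.$$

*Proof.* Let $Q=\operatorname{span}\{u,\ \dot Y_1u:Y_1<Y\}$. Bracketing a letter with $\mathfrak n_+$ gives smaller letters and $K$, and $\mathfrak n_+u=0$. So $\mathfrak n_+Q\subset Q$ and $\mathfrak n_+\dot Yu\subset Q$. Since $Q$ is also $h(0)$-stable, $N=U(\mathfrak n_-)Q$ is a submodule, and $PN=PQ$. Apply (5) with $\xi=\dot Yu$. ∎

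**Proposition 5.** *The vectors $Z_w$ span $M$. Each $Z_w$ is a linear combination of vectors $Z_{w'}$ with $w'$ admissible and no longer than $w$.*

*Proof.* Let $M'$ be the span of all $Z_w$. The $\mathfrak g$-submodule $N=U(\mathfrak n_-)M'$ contains $\dot{\mathfrak g}M'$ by Lemma 4. Since $[\mathfrak g,\dot{\mathfrak g}]\subset\dot{\mathfrak g}$, it is stable under $\dot{\mathfrak g}$. It is therefore stable under the actions on both factors of $W$, and it contains $u_0$. So $N=W$ and $M'=PN=M$.

Order words first by length, and then lexicographically starting from the first letter. If $Z_w\ne0$ and $X_i=(\sigma_i,n_i)$, then all partial sums $n_1+\dots+n_i$ are nonnegative, because $u_0$ has the lowest $L_0^{\rm tot}$-weight in $W$. Thus each letter is bounded below in terms of the earlier ones, and the words with $Z_w\ne0$ are well ordered. It suffices to express $Z_w$ through smaller words whenever $w$ is not admissible. There are three cases.

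*The first letter has $n\le0$.* It kills the highest weight vector of $V(0,1)$, so $Z_w=0$.

*Some step is forbidden.* If a height leaves $[1,p'-1]$, then $Z_w=0$. For $u\in M_{r,1}$ we have $f(0)u=0$, so
$$\dot h(n)u=-f(0)\dot e(n)u\in\mathfrak n_-W.$$
For $u\in M_{r,p'-1}$ we have $e(1)u=0$, so
$$\dot h(n)u\in e(1)\dot f(n-1)u+\mathbb Cu\subset\mathfrak n_-W+\mathbb Cu.$$
At both heights $Z_{h(n)}$ acts as a scalar, so $Z_w$ is a multiple of the vector of a shorter word.

*Some adjacent pair $XY$ is not spaced.* Let $u$ be the vector on which $Z_Y$ acts, and put
$$R=\operatorname{span}\{u,\ Z_{X_1}u,\ Z_{X_1}Z_{Y_1}u:\ X_1,Y_1\text{ letters},\ Y_1<Y\}.$$
Since $P\mathfrak n_-=0$, commuting elements of $\mathfrak n_-$ to the left gives $P\dot{\mathfrak g}\,U(\mathfrak n_-)\xi\subset P\dot{\mathfrak g}\,\xi$ for every $\xi\in W$. Lemma 4 therefore gives
$$P\dot X\dot Yu\in Z_XZ_Yu+R,\qquad P\dot X_1\dot Y_1u\in R\quad(Y_1<Y).$$
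Applying $P$ to Lemma 3 yields $Z_XZ_Yu\in R$. This expresses $Z_w$ through smaller words. ∎

## 4. The projected currents are (1,3) fields

**Lemma 6.** *For each allowed step $c\to d=c+2\sigma$ with $c\equiv r \pmod 2$, there is a constant $\kappa_{dc}$ with the following property. If $X=(\sigma,n)$ has energy $\nu$ at height $c$, then on $M_{r,c}$*
$$Z_X=\kappa_{dc}\,\phi^{dc}_{-\nu},$$
*up to an additive scalar when $X=h(0)$.*

*Proof.* Write $a_n=a(-n)$. Let $a\in\{e,h,f\}$ correspond to $\sigma$, and put $J_n=J_n(a)=\dot a_n-a_n/(p-1)$. On $M_{r,c}$ we have $PJ_n=Z_{a_n}$, up to an additive scalar when $a_n=h_0$. The central terms cancel in
$$[g_i,J_n(a)]=J_{n+i}([g,a])\qquad(g\in\mathfrak{sl}_2).$$

Let $\delta=(d^2-c^2)/(4p')$. We claim that, on $M_{r,c}$,
$$[L_j,PJ_n]=-(2j/p'+n+\delta)\,PJ_{n+j}.\tag{6}$$
This is (1) with mode index $n+\delta$, so the lemma follows from the uniqueness of the primary field.

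The module $W$ is unitary and $P$ is an orthogonal projection. So (6) for $j<0$ is the adjoint of (6) for $-j$ and the reverse step, and we may assume $j\ge0$. Since $L_j$ commutes with $P$ and $[L^{\rm tot}_j,J_n]=-nJ_{n+j}$, we must show that
$$2p'\,P[L_j^{\rm diag},J_n]u=\big(4j+\tfrac12(d^2-c^2)\big)PJ_{n+j}u\qquad(u\in M_{r,c}).$$

Here $2p'L_j^{\rm diag}=\sum_i\sum_g:\!g_ig_{j-i}\!:$, where $g$ runs over an orthonormal basis of $\mathfrak{sl}_2$ for the trace form. We have $\sum_g[g,[g,a]]=4a$. The operator $\Omega=\sum_gg_0^2=2f_0e_0+h_0+h_0^2/2$ satisfies
$$P[\Omega,J_n]u=\tfrac12(d^2-c^2)PJ_nu.$$
This settles $j=0$, because the other terms of $L_0^{\rm diag}$ kill $u$ and are killed by $P$.

If $j>0$, then $L_j^{\rm diag}u=0$, and $P$ kills all terms except those with $0\le i\le j$. Each of the $j-1$ inner terms gives $\sum_gg_ig_{j-i}J_nu=4J_{n+j}u$. The two outer terms together give
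$$2\sum_gg_0[g_0,J_{n+j}]u=4J_{n+j}u+[\Omega,J_{n+j}]u.$$
Adding these and applying $P$ proves the claim. ∎

## 5. Counting

In this section $b$ may be $r$ or $r+1$, and all heights have the parity of $s$. Define
$$T_{\alpha,\beta,\gamma}(v,z)=\sum_{i,j,k\ge0}\frac{q^{i^2+j^2+k^2+ij+jk+\alpha i+\beta j+\gamma k}}{(q)_i(q)_j(q)_k}\,v^{i+j+k}z^{i-k}.$$
Shifting the subscript by $(1,1,1)$ is the substitution $v\mapsto qv$. The substitution $z\mapsto qz$ adds $(1,0,-1)$ to the subscript, and $z\mapsto z^{-1}$ exchanges $\alpha$ and $\gamma$.

Let $A_{m,l}=A_{m,-l}$ be the coefficient of $v^mz^l$ in $T_{0,0,0}$. As in [Fe], putting $(i,j,k)=(m-\nu,\,2\nu+l-m,\,m-l-\nu)$ shows that $A_{m,l}=q^{m^2}S_{m,l}/(q)_m$.

Let $\epsilon(y)=\pm1$ if $y\equiv\pm s\pmod{2p'}$, and $\epsilon(y)=0$ otherwise. The Rocha-Caridi formula [RC] is
$$\operatorname{ch}M_{r,s}=\frac1{(q)_\infty}\sum_y\epsilon(y)q^{\Delta_{r,y}}.\tag{7}$$
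Putting $y=s-2p'\lambda$ and $y=-s-2p'\lambda$ in the two parts of $\chi_m$ gives
$$\chi_m=\sum_y\epsilon(y)\,q^{\Delta_{r,y}-l^2}A_{m,l},\qquad l=(y-b)/2.\tag{8}$$

**Lemma 7.** $\sum_m\chi_m=\operatorname{ch}M_{r,s}$.

*Proof.* With $x=i+j$ and $x'=j+k$,
$$q^{-l^2}\sum_mA_{m,l}=\sum_{x-x'=l}q^{xx'}\sum_j\frac{q^{(x-j)(x'-j)}}{(q)_{x-j}(q)_j(q)_{x'-j}}=\sum_{x-x'=l}\frac{q^{xx'}}{(q)_x(q)_{x'}}=\frac1{(q)_\infty}.$$
The second equality is the limit $L\to\infty$ of the $q$-Vandermonde identity
$$\begin{bmatrix}L+x'\\x\end{bmatrix}_q=\sum_jq^{(x-j)(x'-j)}\begin{bmatrix}x'\\j\end{bmatrix}_q\begin{bmatrix}L\\x-j\end{bmatrix}_q .$$
The third is the Durfee rectangle identity. Now compare (7) and (8). ∎

**Proposition 8.** *The sum of $q^{\Delta_{r,b}+\mathrm{energy}(w)}$, over the admissible words $w$ of length $m$ ending at height $s$, is $\chi_m$.*

*Proof.* We show that both sides obey the recursion given by removing the first letter.

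*Step 1: recurrences for $T$.* Multiply the summand of $T$ by $1-q^i$, $1-q^j$ or $1-q^k$, and shift that index. This gives
$$\begin{aligned}
T_{\alpha,\beta,\gamma}-T_{\alpha+1,\beta,\gamma}&=q^{\alpha+1}vz\,T_{\alpha+2,\beta+1,\gamma},\\
T_{\alpha,\beta,\gamma}-T_{\alpha,\beta+1,\gamma}&=q^{\beta+1}v\,T_{\alpha+1,\beta+2,\gamma+1},\\
T_{\alpha,\beta,\gamma}-T_{\alpha,\beta,\gamma+1}&=q^{\gamma+1}vz^{-1}T_{\alpha,\beta+1,\gamma+2}.
\end{aligned}\tag{9}$$
In particular $T_{1,0,0}-T_{1,1,0}=qvT_{2,2,1}=z^{-1}(T_{0,1,1}-T_{1,1,1})$. Hence
$$D:=z^{1/2}T_{1,0,0}+z^{-1/2}T_{1,1,1}=z^{1/2}T_{1,1,0}+z^{-1/2}T_{0,1,1}.\tag{10}$$
The right side shows that $D$ is invariant under $z\mapsto z^{-1}$. We also obtain
$$\begin{aligned}
&\text{(a)}&T_{0,0,0}-T_{1,0,0}&=qvz\,T_{2,1,0},\\
&\text{(b)}&T_{1,0,0}-T_{1,1,1}&=qv\,T_{2,1,1}+qvz^{-1}T_{2,2,2},\\
&\text{(c)}&T_{1,0,-1}-T_{1,0,0}&=vz^{-1}T_{1,1,1}.
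\end{aligned}$$
Relations (a) and (c) are cases of (9). For (b), pass through $T_{1,1,0}$ to get $qv(T_{2,2,1}+z^{-1}T_{1,2,2})$, and use the shift of (10). Each relation has the form
$$T_\pi-T_{\pi'}=\sum_{X=(\sigma,n)\in\pi\setminus\pi'}q^nvz^\sigma\,T_{\rho(X)}\tag{11}$$
for ranges $\pi\supset\pi'$.

*Step 2: the walls.* For a series $F(v,z)$ and a height $c$, put
$$\langle F\rangle_c=\sum_y\epsilon(y)\,q^{-\eta(y^2-c^2)}\,[z^{(y-c)/2}]F.$$
By (2) and (8),
$$\sum_m\chi_mv^m=q^{\Delta_{r,b}}\langle T_{b-r,0,r-b}\rangle_b.\tag{12}$$

Since $\epsilon(-y)=\epsilon(2p'-y)=-\epsilon(y)$, we have $\langle F\rangle_c=0$ whenever one of the series
$$z^{c/2}F(v,z),\qquad z^{(c-p')/2}F(v,q^{p-p'}z)\tag{13}$$
is invariant under $z\mapsto z^{-1}$. For the second series, use $\eta(p'+2x)^2=\eta(p'^2+4x^2)+(p'-p)x$.

Thus $\langle F\rangle_c=0$ in the following four cases, and also after any substitution $v\mapsto q^nv$. In each row, $vF$ is the contribution of the listed letters to a sum of the form (11).

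| $c$ | Forbidden letters | $F$ | Invariant series in (13) |
|---|---|---|---|
| $1$ | $h(0),f(0)$ | $T_{1,0,0}+z^{-1}T_{1,1,1}$ | $D$ |
| $2$ | $f(0)$ | $z^{-1}T_{1,1,1}$ | $T_{1,1,1}$ |
| $p'-2$ | $e(0)$ | $zT_{1,0,-1}$ | $q^{-1}T_{0,0,0}$ |
| $p'-1$ | $h(0),e(1)$ | $T_{1,0,0}+qzT_{2,1,0}$ | $D(v,z^{-1})$ |

*Step 3: comparison.* Consider the words from height $c$ to height $s$ with all pairs spaced, all steps allowed, and first letter (if any) in the range $\pi$. Let $G_c(\pi)$ be the sum of $v^{\rm length}q^{\rm energy}$ over these words.

We claim that $G_c(\pi)=\langle T_\pi\rangle_c$ for $1\le c<p'$ and every shift $\pi$ of $(0,0,0)$, $(1,0,0)$ or $(1,0,-1)$, with two exclusions. We exclude the shifts of $(1,0,-1)$ at height $1$, and the shifts of $(0,0,0)$ at height $p'-1$. Neither occurs at the start of an admissible word or after an allowed step. By (12), the claim proves the proposition.

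Removing the first letter gives
$$G_c(\pi)-G_c(\pi')=\sum_{\substack{X=(\sigma,n)\in\pi\setminus\pi'\\ c\to c+2\sigma\text{ allowed}}}v\,q^{\mathrm{energy}(X)}\,G_{c+2\sigma}(\rho(X)).$$
Applying $\langle\cdot\rangle_c$ to (11) gives the same relation for $\langle T_\pi\rangle_c$, but with the forbidden steps included. We use these relations:

- at heights $1<c<p'-1$, relations (a), (b) and (c);
- at height $1$, relations (a) and (b);
- at height $p'-1$, relation (c) and the formula for $T_{1,0,0}-T_{2,1,1}$ obtained by adding the shift of (a) to (b).

In each of them the forbidden terms sum to zero, by the table. So the two families satisfy the same relations. Both have $v^0$-coefficient $\delta_{c,s}$. In both, a shift by $(1,1,1)$ multiplies the $v^m$-coefficient by $q^m$.

At each height the relations link one range to its shift. For $m\geq1$ they therefore express $1-q^m$ times its $v^m$-coefficient through $v^{m-1}$-coefficients. They then determine the $v^m$-coefficients for the other ranges. The claim follows by induction on $m$. ∎

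## 6. Proof of Theorems 1 and 2

Let $b=r$. By (3), every letter of an admissible word has $n\ge1$, so $h(0)$ does not occur. By Lemma 6, for admissible $w$ the vector $Z_w$ equals $\Phi_w$ times the product of the constants $\kappa_{dc}$ over its steps.

By Proposition 5, the $Z_w$ with $w$ admissible and ending at $s$ span $M_{r,s}$. By Proposition 8 and Lemma 7, the number of these words of each weight equals the dimension of that weight space. So these $Z_w$ form a basis, and hence so do the $\Phi_w$. This holds for every $s\equiv r\pmod 2$.

Every allowed step between heights of this parity occurs in an admissible word: take a path of allowed steps from $r$ that contains it, and put $n_i=2i$. The vector $Z_w$ of that word is nonzero. Hence every $\kappa_{dc}$ is nonzero.

By Lemma 6, a product of at most $m$ modes applied to $u_0$ is therefore a combination of vectors $Z_w$ of length at most $m$. By Proposition 5, admissible words suffice. So the admissible $\Phi_w$ of length at most $m$ span $E_m$. This proves Theorem 2 for $b=r$, and the symmetry in Section 2 gives the case $b=r+1$.

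In both cases, the admissible monomials of length exactly $m$ give a basis of $E_m/E_{m-1}$. Its character is $\chi_m$ by Proposition 8. This proves Theorem 1. ∎

## Appendix. The character identity for all $1<p'/p<2$

Let $3\le p<p'<2p$ with $p,p'$ coprime. The other result of [F] (Proposition 2.3 and Theorem 2.4) is combinatorial. It says that the conjectural monomials of length $m$ have generating function $\chi_m$, so that together they have the character of $M_{r,s}$.

Formulas (2), (7)–(10), (12), the criterion (13) and Lemma 7 hold as written. Now $b\equiv s \pmod 2$ is the height minimizing $\Delta_{r,b}$, so that $|b-rp'/p|<1$. It remains to extend Proposition 8.

**The conditions.** Put
$$j_c=c-\lfloor(c+1)p/p'\rfloor,\qquad \tau(c)=2-j_c+j_{c-2}\in\{1,2\}.$$
Heights with $\tau=2$ have type $2$. In [F, §2.3] the other heights are given type $1_A$ or $1_B$. We need only these requirements from there:

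- Height $1$ has type $1_A$, height $2$ does not have type $1_A$, and height $p'-2$ does not have type $1_B$.
- If $c$ has type $1_B$, then $c+2$ does not have type $1_A$.

At height $c$ we use *local notation*: subtract $j_c\sigma$ from the index $n$ of each letter, and $(j_c,0,-j_c)$ from each range. The substitution $z\mapsto q^{j_c}z$ converts series back to the original notation.

The fractional part of $(c+1)p/p'$ is $j_c+1-4\eta(c+1)$. Substituting this in the weights of [F, §2.3] gives the range $\rho(X)$ of letters that may follow a letter $X$ leaving $c$. In the local notation at $c$:

| Type of $c$ | $\rho(e(0))$ | $\rho(h(0))$ | $\rho(f(0))$ |
|---|---|---|---|
| $2$ | $(1,0,-1)$ | $(1,0,0)$ | $(1,1,1)$ |
| $1_A$ | $(1,0,-1)$ | $(1,1,1)$ | $(0,0,1)$ |
| $1_B$ | $(1,0,0)$ | $(1,1,1)$ | $(-1,0,1)$ |

The initial range is still $(b-r,0,r-b)$, and $0\le b-r-j_b<\tau(b)$. So locally it is $(0,0,0)$, or possibly $(1,0,-1)$ if $b$ has type $2$. If $b=p'-1$, it is $(1,0,-1)$.

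**The recurrences.** At heights of type $2$ use (a), (b) and (c), as before. For the other types, (9) gives a relation of the form (11) for each arrow in
$$\begin{aligned}
1_A:&\quad(0,0,0)\to(1,0,0)\to(1,0,1)\to(1,1,1),\\
1_B:&\quad(0,0,0)\to(0,0,1)\to(1,0,1)\to(1,1,1).
\end{aligned}$$
At height $1$ we add the last two relations and exclude the range $(1,0,1)$.

Up to a shift, the local range on arrival at $c$ is as follows.

- After $f$, it is $(1,0,0)$ if $c+2$ has type $1_A$, and $(0,0,0)$ otherwise.
- After $h$, it is $(1,0,0)$ if $\tau(c)=2$, and $(0,0,0)$ otherwise.
- After $e$ with $\tau(c)=2$, it is $(1,0,-1)$ or $(1,0,0)$.
- After $e$ with $\tau(c)=1$, it is $(0,0,1)$ if $c-2$ has type $1_B$, and $(0,0,0)$ otherwise.

By the second requirement on types, each of these ranges occurs in the relations used at $c$.

**The walls.** We check that the forbidden terms cancel, ignoring shifts and scalar factors.

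- At height $1$ we have $j_1=0$, and the forbidden terms give $T_{1,1,1}+z^{-1}T_{0,0,1}=z^{-1/2}D$.
- At height $2$, either the type is $2$ and $j_2=0$, or the type is $1_B$ and $j_2=1$. In the original notation the forbidden term is $z^{-1}T_{1,1,1}$ or $z^{-1}T_{0,0,0}$.
- At heights $p'-2$ and $p'-1$ we have $j_c=p'-p-1$, and $p'-1$ has type $2$. The local forbidden terms are those in the last two rows of the table in Section 5, and (13) turns them into the same invariant series.

In every case (13) shows that the forbidden terms contribute zero. Step 3 of the proof of Proposition 8 now applies unchanged. ∎
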